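\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dist}{\textnormal{dist}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\numberwithin{equation}{section}

\title{A P\'olya--Szeg\H{o} principle for higher-order fractional Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let
\[
\cE_s(u)=\int_{\R^N}|\xi|^{2s}|\widehat u(\xi)|^2\,d\xi
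\]
be the energy of $(-\Delta)^s$, where $N\ge 2$. As soon as $s>1$, Schwarz symmetrization may increase $\cE_s$, even for nonnegative functions. We construct a radial rearrangement of nonnegative functions which does not increase $\cE_s$ for any $s\in(1,2]$. It preserves the integral and the Dirichlet integral, it does not increase the measure of the support, and it does not decrease any $L^q$-norm. We determine the cases of equality for $s<2$. As a consequence, we obtain the Faber--Krahn inequality for $s\in(1,2)$, in every dimension and with a quadratic remainder, for all sets with a nonnegative first eigenfunction. The proof combines a decomposition into torsion functions, the isoperimetric inequality in $\R^{N+2}$, and a formula which follows the energy deficit as the order crosses $s=1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge 2$ and $s\ge 0$. For $u\in L^2(\R^N)$, with unitary Fourier transform $\widehat u$, consider the energy
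\[
\cE_s(u):=\int_{\R^N}|\xi|^{2s}|\widehat u(\xi)|^2\,d\xi\in[0,\infty]
\]
of the operator $(-\Delta)^s$, and let $\cE_s(u,v)$ be the associated bilinear form on $H^s(\R^N)$. All functions below are real-valued. If $s\in(0,1]$ and $u^*$ is the Schwarz symmetrization of $u\ge0$, then the P\'olya--Szeg\H{o} inequality
\begin{equation}\label{PS}
\cE_s(u^*)\le \cE_s(u)
\end{equation}
holds, see \cite{PS51,AL89}. This paper is concerned with the problem of finding a symmetrization principle for orders $s>1$.

One reason to look for such a principle is the Faber--Krahn inequality. For a nonempty open set $\Omega\subset\R^N$ of finite measure, let $\cH^s_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\R^N)$, and put
\[
\lambda_{s,q}(\Omega):=\inf\Bigl\{\frac{\cE_s(u)}{\|u\|_q^2}\::\: u\in \cH^s_0(\Omega)\setminus\{0\}\Bigr\}
\qquad\text{for $1\le q<\infty$, $(N-2s)q<2N$.}
\]
Thus $\lambda_{s,2}(\Omega)$ is the first Dirichlet eigenvalue of $(-\Delta)^s$. If $\Omega^*$ is the centered ball with $|\Omega^*|=|\Omega|$, then \eqref{PS} gives
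\begin{equation}\label{FK}
\lambda_{s,2}(\Omega)\ge \lambda_{s,2}(\Omega^*)
\end{equation}
for $s\le 1$. For $s=2$, inequality \eqref{FK} is Rayleigh's conjecture on the clamped plate. Szeg\H{o} \cite{Sz50} proved it for plates with a nonnegative first eigenfunction. The sign hypothesis was removed in \cite{N95,AB95} for $N=2,3$, and in the recent preprints \cite{Su26,DSZ1,DSZ2} for $N\ge4$. These proofs rely on the locality of the bilaplacian, since they either rearrange $\Delta u$ inside $\Omega$ or use pointwise identities for the Hessian.

Between the orders one and two, the usual tools break down. Musina and Nazarov \cite{MN19} showed that passing from a sign-changing $u$ to $|u|$ increases $\cE_s$ for $s\in(1,\frac32)$. In the same range, Abatangelo and Jarohs \cite{AJ24} proved that the polarization inequality is reversed, and they gave nonnegative functions on the line which violate \eqref{PS}. They also established \eqref{FK} for $s>1$ in dimension one. The Fourier rearrangement of Lenzmann and Sok \cite{LS21} applies to every order, but it gives no control of the support. For $s\in(1,2)$ and $N\geq2$, we know of no rearrangement in the literature which lowers $\cE_s$ and controls both the support and the $L^q$-norms, and of no analogue of Szeg\H{o}'s theorem.

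We construct such a rearrangement here. Let
\[
X:=\{u\in L^1(\R^N)\::\:\nabla u\in L^2(\R^N)\},\qquad X_+:=\{u\in X\::\:u\ge0\},
\]
with the norm $\|u\|_1+\|\nabla u\|_2$. By Nash's inequality, $X\subset H^1(\R^N)$. We write $B_R$ for the centered ball of radius $R$ and $\omega_N:=|B_1|$. The torsion function of $B_R$ is
\begin{equation}\label{theta}
\theta_R(x):=\frac{(R^2-|x|^2)_+}{2N},\qquad\text{and}\qquad \int_{\R^N}\theta_R\,dx=\cE_1(\theta_R)=\frac{\omega_NR^{N+2}}{N(N+2)} .
\end{equation}

\begin{defi}\label{def:main}
Let $u\in X_+$. For $a>0$, let $w_a$ be the minimizer of
\begin{equation}\label{obstacle}
w\mapsto \frac12\cE_1(w-u)+a\int_{\R^N}w\,dx\qquad\text{in }X_+ .
\end{equation}
Define $T(a)\geq0$ and $R(a)\ge0$ by
\[
T(a):=-\frac{d^+}{da}\int_{\R^N}w_a\,dx=\int_{\R^N}\theta_{R(a)}\,dx .
\]
The \emph{torsional rearrangement} of $u$ is the radial and radially nonincreasing function
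\[
u^\sharp:=\int_0^\infty\theta_{R(a)}\,da .
\]
\end{defi}

We shall see in Section \ref{sec:dec} that $a\mapsto\int w_a\,dx$ is convex and nonincreasing, so the definition makes sense. The main result reads as follows.

\begin{thm}\label{thm:main}
Let $N\ge2$ and $u,v\in X_+$. Then $u^\sharp\in X_+$,
\begin{equation}\label{main-ineq}
\cE_s(u^\sharp)\le\cE_s(u)\quad\text{for }s\in[1,2],\qquad\text{and}\qquad \cE_s(u^\sharp)\ge\cE_s(u)\quad\text{for }s\in[0,1].
\end{equation}
Moreover, the following properties hold.
\begin{enumerate}
\item[(i)] $\|u^\sharp\|_1=\|u\|_1$, and $\int_Au\,dx\le\int_{A^*}u^\sharp\,dx$ for every set $A$ of finite measure. In particular, $\|u\|_q\le\|u^\sharp\|_q$ for $1\le q\le\infty$ and $\|u\|_q\ge\|u^\sharp\|_q$ for $0<q<1$.
\item[(ii)] $|\{u^\sharp>0\}|\le|\{u>0\}|$.
\item[(iii)] $\|\nabla u^\sharp-\nabla v^\sharp\|_2\le\|\nabla u-\nabla v\|_2$.
\end{enumerate}
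\end{thm}

\begin{remark}
(i) The function $u^\sharp$ does not depend on $s$. In general it is not equimeasurable with $u$. What is conserved instead is the pair $(\|u\|_1,\cE_1(u))$.\\
(ii) The first inequality in \eqref{main-ineq} fails for every $s\in(2,3)$, see Remark \ref{rem:range}.\\
(iii) Property (iii) is essential for the proof. It has no counterpart for Schwarz symmetrization, which is not even continuous in $H^1(\R^N)$, see \cite{AL89}.\\
(iv) If $u\in X_+\cap H^{s}(\R^N)$ for some $s>1$, we may differentiate \eqref{main-ineq} at $s=1$ and find that
\[
\int_{\R^N}|\xi|^2\ln|\xi|\,|\widehat{u^\sharp}|^2\,d\xi\le\int_{\R^N}|\xi|^2\ln|\xi|\,|\widehat u|^2\,d\xi .
\]
Thus the rearrangement lowers the energy of $\nabla u$ with respect to the logarithmic Laplacian of \cite{CW19}.
\end{remark}

At the fractional orders, the inequalities \eqref{main-ineq} are strict except in the trivial case.

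\begin{thm}\label{thm:eq}
Let $s\in[0,2)\setminus\{1\}$ and $u\in X_+\cap H^s(\R^N)$. Then $\cE_s(u^\sharp)=\cE_s(u)$ if and only if $u$ is a translate of $u^\sharp$.
\end{thm}

To state the consequence for \eqref{FK}, let $\lambda^+_{s,q}(\Omega)$ be defined like $\lambda_{s,q}(\Omega)$, with the infimum restricted to nonnegative functions. Let
\[
\cT(\Omega):=\frac{1}{\lambda_{1,1}(\Omega)},\qquad \cA(\Omega):=\inf_{z\in\R^N}\frac{|\Omega\,\triangle\,(z+\Omega^*)|}{|\Omega|}
\]
be the torsional rigidity and the Fraenkel asymmetry of $\Omega$. Let $\Omega^\sharp$ be the centered ball with $\cT(\Omega^\sharp)=\cT(\Omega)$.

\begin{cor}\label{cor:FK}
Let $s\in[1,2]$, $1\le q<\infty$, and $(N-2s)q<2N$. There is $c=c(N,s,q)>0$ such that every nonempty open set $\Omega\subset\R^N$ of finite measure satisfies
\[
\lambda^+_{s,q}(\Omega)\ge\lambda_{s,q}(\Omega^\sharp)\ge\bigl(1+c\,\cA(\Omega)^2\bigr)\,\lambda_{s,q}(\Omega^*),
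\]
with equality throughout for balls. In particular, if $(-\Delta)^s$ has a nonnegative first Dirichlet eigenfunction in $\Omega$, then \eqref{FK} holds, and it is strict unless $\Omega$ agrees with a ball up to a null set.
\end{cor}

The proof of Theorem \ref{thm:main} replaces the layer cake formula by a decomposition $u=\int_0^\infty\tau_a\,da$, where $\tau_a=-\partial_aw_a$ is the torsion function of the set $\{w_a>0\}$. Torsion functions behave in the Dirichlet inner product much as indicator functions do in $L^2$, and this yields the statements at order one. The main step is the inequality at order two. The fractional orders are then reached through a formula for $\cE_s(u)-\cE_s(u^\sharp)$ in which the only factor that changes sign is $\sin(\pi s)$, see \eqref{deficit}.

At order two we need to estimate how fast the sets $\{w_a>0\}$ shrink, without any regularity of their boundaries. We do this with the following lemma. Its second part is the isoperimetric inequality for a body of revolution in $\R^{N+2}$.

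\begin{lemma}\label{lem:P}
Let $U\subset\R^N$ be open and bounded. Let $\tau\in X_+$ vanish a.e.\ outside $U$ and satisfy $-\Delta\tau=1$ in $U$, and put
\[
p:=\Bigl(|\nabla\tau|^2+\frac2N\tau\Bigr)^{1/2}.
\]
\begin{enumerate}
\item[(i)] If $\phi\in C^{1,1}(\R^N)$ is nonnegative and vanishes outside $U$, then $\int_Up\,\Delta\phi\,dx\ge0$.
\item[(ii)] If $\int_U\tau\,dx=\int_{\R^N}\theta_R\,dx$, then $\int_Up\,dx\ge\frac{\omega_N}{N}R^{N+1}$.
\end{enumerate}
\end{lemma}

Several of our ingredients have a history. The idea of comparing a set with the ball of equal torsional rigidity, so as to preserve the Dirichlet integral, is due to Kohler-Jobin \cite{KJ82}, see also \cite{B14}. Her rearrangement is built from the superlevel sets of $u$ and differs from ours. Families of obstacle problems such as \eqref{obstacle} give the weak formulation of Hele-Shaw flow \cite{EJ81,G85}, and related decompositions along gradient flows of one-homogeneous functionals are studied in \cite{BCNO11,BBCN21}. The function $p^2$ is Weinberger's $P$-function \cite{W71}. The subharmonicity of $p$, which underlies Lemma \ref{lem:P}(i), also appears in \cite[Theorem 8]{MF26}. The passage from two integer orders to the intermediate ones is an instance of nonlinear interpolation, as in \cite{T72}.

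We stress that the sign condition is needed in our argument. For $s\in(1,2)$ there are sets whose first eigenfunction changes sign, for example the union of two disjoint balls \cite{AJ24}. We do not prove \eqref{FK} for such sets.

\medskip

Section \ref{sec:dec} contains the decomposition into torsion functions. In Section \ref{sec:energies} we compare the energies of $u$ and $u^\sharp$ and prove Theorems \ref{thm:main} and \ref{thm:eq} and Corollary \ref{cor:FK}. In Section \ref{sec:bounds} we apply Theorem \ref{thm:main} to identify some optimal constants. The proof of Lemma \ref{lem:P} is given in the appendix.

\section{Decomposition of nonnegative functions into torsion functions}\label{sec:dec}

From now on, integrals without a specified domain are taken over $\R^N$, and inequalities between functions hold a.e. We work with the class
\[
\cK:=\Bigl\{\psi\in X_+\::\:\cE_1(\psi,\phi)\le\int\phi\ \text{ for all }\phi\in X_+\Bigr\}
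\]
of nonnegative weak subsolutions of $-\Delta\psi=1$. By definition,
\begin{equation}\label{min}
\cE_1(\psi,\tilde\psi)\le\min\Bigl\{\int\psi,\int\tilde\psi\Bigr\}\qquad\text{for all }\psi,\tilde\psi\in\cK .
\end{equation}
The functions $\theta_R$ belong to $\cK$, since
\begin{equation}\label{theta-weak}
\cE_1(\theta_R,\phi)=\int_{B_R}\phi\,dx-\frac RN\int_{\partial B_R}\phi\,d\sigma\qquad\text{for }\phi\in H^1(\R^N).
\end{equation}

Fix $u\in X_+$. The functional \eqref{obstacle} is strictly convex, and its minimizing sequences are bounded in $X$, hence in $H^1(\R^N)$. By weak lower semicontinuity and Fatou's lemma, it has a unique minimizer $w_a$. We also put $w_0:=u$. For $a\geq0$, consider the linear functional
\[
\mu_a(\phi):=a\int\phi-\cE_1(u-w_a,\phi),\qquad \phi\in X .
\]
By convexity, $w_a$ is characterized within $X_+$ by the conditions
\begin{equation}\label{VI}
\mu_a(\phi)\ge0\quad\text{for all }\phi\in X_+,\qquad \mu_a(w_a)=0 .
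\end{equation}
In particular, $\mu_a(\phi)=0$ whenever $\phi\in X$ and $|\phi|\le Cw_a$ for some constant $C$.

\begin{lemma}\label{lem:quot}
For $0\le a<b$, the function $\psi_{a,b}:=\frac{w_a-w_b}{b-a}$ belongs to $\cK$, and
\begin{equation}\label{quot-eq}
\cE_1(\psi_{a,b},\phi)=\int\phi\qquad\text{if $\phi\in X$ and $|\phi|\le Cw_b$ for some $C>0$.}
\end{equation}
Moreover, $\psi_{b,c}\le\psi_{a,c}\le\psi_{a,b}$ for $0\le a<b<c$.
\end{lemma}

\begin{proof}
For every $\phi\in X$ we have
\begin{equation}\label{mu-diff}
\mu_b(\phi)-\mu_a(\phi)=(b-a)\Bigl(\int\phi-\cE_1(\psi_{a,b},\phi)\Bigr).
\end{equation}
Take $\phi=(w_b-w_a)_+\le w_b$. The left-hand side is then $-\mu_a(\phi)\le0$, and the right-hand side is $(b-a)\int\phi+\cE_1(\phi)$. Hence $\phi=0$, that is, $w_b\le w_a$. Now \eqref{quot-eq} follows from \eqref{mu-diff}, because both functionals vanish on the functions considered there.

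Next, write $\psi=\psi_{a,b}$, let $\phi\in X_+$, and put $\phi_k:=\min\{\phi,k\psi\}$. Then $\mu_a(\phi_k)=0$ and $\mu_b(\phi_k)\ge0$, so that
\[
\int_{\{\phi<k\psi\}}\nabla\psi\cdot\nabla\phi\,dx\le\cE_1(\psi,\phi_k)\le\int\phi_k\le\int\phi .
\]
As $k\to\infty$, the sets $\{\phi<k\psi\}$ increase to $\{\psi>0\}$, and $\nabla\psi=0$ a.e.\ on $\{\psi=0\}$. Thus $\psi\in\cK$.

Finally, \eqref{quot-eq} applies to $\phi=(\psi_{b,c}-\psi_{a,b})_+\le w_b/(c-b)$. Since $\psi_{b,c}\in\cK$, we get $\cE_1(\phi)=\cE_1(\psi_{b,c}-\psi_{a,b},\phi)\le0$. Hence $\psi_{b,c}\le\psi_{a,b}$, and $\psi_{a,c}$ is a convex combination of these two functions.
\end{proof}

It follows that $a\mapsto\int w_a$ is convex and nonincreasing. The functions $T$ and $R$ of Definition \ref{def:main} are therefore finite, nonincreasing and right-continuous on $(0,\infty)$.

\begin{prop}\label{prop:dec}
For every $a>0$, the increasing limit $\tau_a:=\lim_{b\downarrow a}\psi_{a,b}$ belongs to $\cK$, and the following statements hold.
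\begin{enumerate}
\item[(i)] $\int\tau_a=T(a)$, $\tau_b\le\tau_a\le u/a$ for $a\le b$, and $\tau_a=0$ a.e.\ on $\{w_a=0\}$.
\item[(ii)] $\cE_1(\tau_a,\phi)=\int\phi$ if $\phi\in X$ and $|\phi|\le Cw_a$ for some $C>0$.
\item[(iii)] $\cE_1(\tau_a,\tau_b)=T(b)$ for $a\le b$. In particular, $\cE_1(\tau_a-\tau_b)=T(a)-T(b)$.
\item[(iv)] $\int_{1/k}^k\tau_a\,da\to u$ in $X$ as $k\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:quot}, we have $\psi_{a,b}\le\psi_{0,a}\le u/a$ and $\cE_1(\psi_{a,b})\le\int\psi_{a,b}$. Hence $\psi_{a,b}\to\tau_a$ in $L^1(\R^N)$ and weakly in $H^1(\R^N)$ as $b\downarrow a$. This gives $\tau_a\in\cK$ and
\begin{equation}\label{squeeze}
\tau_b\le\psi_{a,b}\le\tau_a\qquad\text{for }0<a<b.
\end{equation}
Since also $\psi_{a,b}\leq w_a/(b-a)$, we obtain (i).

Let $b>a$. By \eqref{quot-eq}, $\cE_1(\psi_{a,c},w_b)=\int w_b$ for $a<c\le b$, and thus
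\begin{equation}\label{tau-w}
\cE_1(\tau_a,w_b)=\int w_b .
\end{equation}
This remains true for $b=a$, because $w_a-w_b=(b-a)\psi_{a,b}\to0$ in $X$ as $b\downarrow a$. The functional $\phi\mapsto\int\phi-\cE_1(\tau_a,\phi)$ is therefore nonnegative on $X_+$ and vanishes at $w_a$, which implies (ii). Moreover, \eqref{tau-w} gives $\cE_1(\tau_a,\psi_{b,c})=\int\psi_{b,c}$ for $a\le b<c$. Letting $c\downarrow b$ yields (iii).

By (i) and (iii), the map $(0,\infty)\to X$, $a\mapsto\tau_a$, is right-continuous and locally bounded. Summing \eqref{squeeze} over partitions whose mesh tends to zero, we find that
\[
w_a-w_b=\int_a^b\tau_c\,dc\qquad\text{for }0<a<b .
\]
It remains to identify the limits of $w_a$. Comparing $w_a$ with $u$ and with $0$ in \eqref{obstacle} gives
\[
\cE_1(u-w_a)\le2a\int u\qquad\text{and}\qquad \int w_a\le\frac{\cE_1(u)}{2a}.
\]
The first bound and monotone convergence show that $w_a\to u$ in $X$ as $a\to0$. By \eqref{VI}, we have $\cE_1(w_a)\le\cE_1(u,w_a)$, so $\nabla w_a$ is bounded in $L^2$. By the second bound, it tends weakly to zero as $a\to\infty$. Hence $\cE_1(w_a)\to0$ and $w_a\to0$ in $X$. This proves (iv).
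\end{proof}

We next compare an element of $\cK$ with the torsion function of a ball, using two classical facts. The first is Saint-Venant's inequality \cite{PS51}. It states that, if $\phi\in H^1(\R^N)$ vanishes outside a set of finite measure $V$, then
\begin{equation}\label{SV}
\Bigl(\int\phi\Bigr)^2\le\kappa\,V^{\frac{N+2}{N}}\cE_1(\phi),\qquad \kappa:=\frac{\omega_N^{-2/N}}{N(N+2)},
\end{equation}
with equality for $\phi=\theta_R$ and $V=|B_R|$. The second is a special case of the theorem of Brothers and Ziemer \cite{BZ88}, see also \cite{CF06}: if $\psi\in H^1(\R^N)$ is nonnegative, $\psi^*=\theta_R$, and $\cE_1(\psi)=\cE_1(\psi^*)$, then $\psi$ is a translate of $\theta_R$. The level set argument below goes back to Payne \cite{P62}.

\begin{lemma}\label{lem:conc}
Let $\psi\in\cK$ and $\int\psi=\int\theta_R$. Then
\begin{equation}\label{conc}
\int_A\psi\,dx\le\int_{A^*}\psi^*\,dx\le\int_{A^*}\theta_R\,dx\qquad\text{for every set $A$ of finite measure.}
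\end{equation}
If, in addition, $\|\psi\|_2=\|\theta_R\|_2$, then $\psi$ is a translate of $\theta_R$.
\end{lemma}

\begin{proof}
The function $m(c):=\int(\psi-c)_+$ is continuous and convex on $[0,\infty)$, and $-m'(c)=|\{\psi>c\}|$ for a.e.\ $c>0$. For $\phi=(\psi-c)_+$ we have $\cE_1(\phi)=\cE_1(\psi,\phi)\le m(c)$. Hence \eqref{SV} yields $m\le\kappa(-m')^{\frac{N+2}N}$, that is,
\[
\bigl(m^{\frac2{N+2}}\bigr)'\le-\frac{2}{N+2}\,\kappa^{-\frac N{N+2}}\qquad\text{a.e.\ on }\{m>0\}.
\]
For $m_R(c):=\int(\theta_R-c)_+$ equality holds here, since $(\theta_R-c)_+$ is again the torsion function of a ball. As $m(0)=m_R(0)$, we conclude that $m\le m_R$. If $c$ is the value of $\theta_R$ on $\partial A^*$, then
\[
\int_{A^*}\psi^*\,dx\le c|A|+m(c)\le c|A|+m_R(c)=\int_{A^*}\theta_R\,dx .
\]
The first inequality in \eqref{conc} is the Hardy--Littlewood inequality.

Since $\|\psi\|_2^2=2\int_0^\infty m\,dc$, equality of the $L^2$-norms forces $m=m_R$ and thus $\psi^*=\theta_R$. Then $\cE_1(\psi)\le\int\psi=\cE_1(\psi^*)$. Equality holds by \eqref{PS}, and the theorem of Brothers and Ziemer applies.
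\end{proof}

\section{Comparison of the energies}\label{sec:energies}

\subsection{Order one}

\begin{prop}\label{prop:one}
Let $u,v\in X_+$. Then $u^\sharp\in X_+$,
\[
\int u^\sharp=\int u,\qquad\cE_1(u^\sharp)=\cE_1(u),\qquad\text{and}\qquad\cE_1(u^\sharp-v^\sharp)\le\cE_1(u-v).
\]
\end{prop}

\begin{proof}
We mark the objects associated with $v$ by a tilde. By Proposition \ref{prop:dec}(iv), $\int u=\int_0^\infty T\,da=\int u^\sharp$. Together with \eqref{min}, the same statement gives
\[
\cE_1(u,v)=\lim_{k\to\infty}\int_{1/k}^k\int_{1/k}^k\cE_1(\tau_a,\tilde\tau_b)\,da\,db\le\int_0^\infty\!\!\int_0^\infty\min\{T(a),\tilde T(b)\}\,da\,db .
\]
If $v=u$, then equality holds by Proposition \ref{prop:dec}(iii). On the other hand, $\nabla\theta_R=-\frac xN1_{B_R}$, so that
\[
\nabla\theta_{R(a)}\cdot\nabla\theta_{\tilde R(b)}\ge0\qquad\text{and}\qquad\cE_1(\theta_{R(a)},\theta_{\tilde R(b)})=\min\{T(a),\tilde T(b)\}.
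\]
By monotone convergence, $\nabla u^\sharp=\int_0^\infty\nabla\theta_{R(a)}\,da$ belongs to $L^2$, and the double integral above equals $\cE_1(u^\sharp,v^\sharp)$. Hence $\cE_1(u^\sharp)=\cE_1(u)$, $\cE_1(v^\sharp)=\cE_1(v)$, and $\cE_1(u^\sharp,v^\sharp)\ge\cE_1(u,v)$. Expanding $\cE_1(u^\sharp-v^\sharp)$ gives the last claim.
\end{proof}

\subsection{Order two}

\begin{prop}\label{prop:two}
If $u\in X_+\cap H^2(\R^N)$, then $u^\sharp\in H^2(\R^N)$ and $\|\Delta u^\sharp\|_2\le\|\Delta u\|_2$.
\end{prop}

\begin{proof}
It suffices to prove that
\begin{equation}\label{dual}
|\cE_1(u^\sharp,\phi)|\le\|\Delta u\|_2\|\phi\|_2\qquad\text{for all }\phi\in C_c^\infty(\R^N).
\end{equation}
The function $u$ is a limit in $H^2(\R^N)$ of nonnegative test functions, and \eqref{dual} passes to this limit by Proposition \ref{prop:one}. We may thus assume that $u\in C_c^\infty(\R^N)$.

\emph{Step 1: the Laplacian of $w_a$.} In every ball, the function $w_a-u-\frac{a}{2N}|x|^2$ minimizes the Dirichlet integral among the functions which have the same boundary values and lie above the smooth obstacle $-u-\frac a{2N}|x|^2$. Such minimizers are locally of class $C^{1,1}$ and harmonic off the contact set, see \cite{F72}. Since $0\le w_a\le u$, it follows that $w_a\in C^{1,1}(\R^N)$, the set $\Omega_a:=\{w_a>0\}$ is open and bounded, and
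\begin{equation}\label{lap-w}
\Delta w_a=(\Delta u+a)1_{\Omega_a}\qquad\text{a.e.\ in }\R^N .
\end{equation}
Here we used that the second derivatives of $w_a$ vanish a.e.\ on $\{w_a=0\}$. Formula \eqref{lap-w} also holds for $a=0$.

Put $Q(a):=\|\Delta w_a\|_2^2$ and let $0\le a<b$. We have $\Delta w_a=\Delta w_b-(b-a)$ in $\Omega_b$, and $\int_{\Omega_b}\Delta w_b\,dx=\int\Delta w_b=0$. Therefore
\begin{equation}\label{Q}
Q(a)-Q(b)=(b-a)^2|\Omega_b|+\int_{\Omega_a\setminus\Omega_b}(\Delta w_a)^2\,dx .
\end{equation}
In particular, $Q$ is nonincreasing and
\begin{equation}\label{Qprime}
\int_0^\infty|Q'(a)|\,da\le Q(0)=\|\Delta u\|_2^2 .
\end{equation}

\emph{Step 2: a differential inequality.} We claim that
\begin{equation}\label{ODI}
\frac{\omega_N}{N}R(a)^{N+1}\le|R'(a)|\,|Q'(a)|\qquad\text{for a.e.\ $a>0$ with }R(a)>0 .
\end{equation}
Fix $a>0$ with $R(a)>0$ at which the monotone functions $T$, $Q$ and $b\mapsto|\Omega_b|$ are differentiable. By Proposition \ref{prop:dec}(i) and (ii), Lemma \ref{lem:P} applies with $U=\Omega_a$ and $\tau=\tau_a$. Let $p$ be the function defined there. For $b>a$, put $S_b:=\Omega_a\setminus\Omega_b$. By \eqref{lap-w}, the Laplacian of $w_a-w_b\geq0$ equals $-(b-a)$ in $\Omega_b$ and $\Delta w_a$ a.e.\ in $S_b$. Hence Lemma \ref{lem:P}(i) and \eqref{Q} give
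\begin{equation}\label{CS}
(b-a)\int_{\Omega_b}p\,dx\le\int_{S_b}p\,\Delta w_a\,dx\le\Bigl(\int_{S_b}p^2\,dx\Bigr)^{1/2}\bigl(Q(a)-Q(b)\bigr)^{1/2}.
\end{equation}
Both $\tau_b$ and $\nabla\tau_b$ vanish a.e.\ in $S_b$. By Proposition \ref{prop:dec}(iii),
\[
\int_{S_b}|\nabla\tau_a|^2\,dx\le\cE_1(\tau_a-\tau_b)=T(a)-T(b).
\]
With $r:=2+\frac2N$, H\"older's inequality and the Sobolev inequality in a ball containing the support of $u$ give
\[
\int_{S_b}\tau_a\,dx\le|S_b|^{1-\frac1r}\|\tau_a-\tau_b\|_r\le C|S_b|^{1-\frac1r}\bigl(T(a)-T(b)\bigr)^{\frac12}=O\bigl((b-a)^{\frac32-\frac1r}\bigr)
\]
as $b\downarrow a$. Since $r>2$, we obtain
\[
\int_{S_b}p^2\,dx\le T(a)-T(b)+o(b-a).
\]
We divide \eqref{CS} by $b-a$ and let $b\downarrow a$. As $|S_b|\to0$, Lemma \ref{lem:P}(ii) yields
\[
\Bigl(\frac{\omega_N}NR(a)^{N+1}\Bigr)^2\le\Bigl(\int_{\Omega_a}p\,dx\Bigr)^2\le|T'(a)|\,|Q'(a)| .
\]
By \eqref{theta}, $T'(a)=\frac{\omega_N}NR(a)^{N+1}R'(a)$, and \eqref{ODI} follows.

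\emph{Step 3: conclusion.} Let $\phi\in C_c^\infty(\R^N)$, and put
\[
G(\rho):=\cE_1(\theta_\rho,\phi),\qquad F(\rho):=\frac{N\,G(\rho)^2}{\omega_N\rho^{N+1}}\qquad\text{for }\rho>0 .
\]
For $t=\omega_N\rho^N$, let $f(t)$ and $m(t)$ be the averages of $\phi$ over $\partial B_\rho$ and $B_\rho$, respectively. Then $f=(tm)'$, and $G(\rho)=t\,(m(t)-f(t))$ by \eqref{theta-weak}. Moreover, $f^2-(m-f)^2=(tm^2)'$, and $tm^2$ vanishes at zero and at infinity. Hence
\[
\int_0^\infty F\,d\rho=\int_0^\infty(m-f)^2\,dt=\int_0^\infty f^2\,dt\le\|\phi\|_2^2 .
\]
Since $a\mapsto\int_0^{R(a)}F\,d\rho$ is monotone, we deduce that $\int_{\{R>0\}}F(R)|R'|\,da\le\|\phi\|_2^2$. Finally, by \eqref{ODI}, the Cauchy--Schwarz inequality and \eqref{Qprime},
\[
|\cE_1(u^\sharp,\phi)|\le\int_{\{R>0\}}|G(R)|\,da\le\int_{\{R>0\}}|Q'|^{1/2}\bigl(F(R)|R'|\bigr)^{1/2}da\le\|\Delta u\|_2\|\phi\|_2 .
\]
This is \eqref{dual}.
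\end{proof}

\subsection{Fractional orders}

For $t>0$ and $u\in H^1(\R^N)$, let
\[
K_t(u):=\int_{\R^N}\frac{t|\xi|^4}{1+t|\xi|^2}\,|\widehat u(\xi)|^2\,d\xi .
\]

\begin{prop}\label{prop:frac}
Let $u\in X_+$. The continuous function $D(t):=K_t(u)-K_t(u^\sharp)$ is nonnegative on $(0,\infty)$. If $s\in(0,2)\setminus\{1\}$ and $u\in H^s(\R^N)$, then $u^\sharp\in H^s(\R^N)$ and
\begin{equation}\label{deficit}
\cE_s(u)-\cE_s(u^\sharp)=-\frac{\sin(\pi s)}{\pi}\int_0^\infty D(t)\,t^{-s}\,dt .
\end{equation}
Moreover,
\begin{equation}\label{limit}
\lim_{t\to\infty}tD(t)=\|u^\sharp\|_2^2-\|u\|_2^2 .
\end{equation}
\end{prop}

\begin{proof}
Minimizing pointwise in $\xi$ shows that
\[
K_t(u)=\min_{v\in H^2(\R^N)}\bigl(\cE_1(u-v)+t\|\Delta v\|_2^2\bigr),
\]
and that the minimum is attained at $v=(1-t\Delta)^{-1}u$. This resolvent is the convolution with a positive integrable kernel, so $v\in X_+\cap H^2(\R^N)$. By Propositions \ref{prop:one} and \ref{prop:two},
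\[
K_t(u^\sharp)\le\cE_1(u^\sharp-v^\sharp)+t\|\Delta v^\sharp\|_2^2\le\cE_1(u-v)+t\|\Delta v\|_2^2=K_t(u).
\]
Next, for every $v\in H^1(\R^N)$ we have
\begin{equation}\label{compl}
\cE_1(v)-K_t(v)=\int_{\R^N}\frac{|\xi|^2}{1+t|\xi|^2}\,|\widehat v(\xi)|^2\,d\xi .
\end{equation}
Since $\int_0^\infty\frac{t^{-\sigma}}{1+t}\,dt=\frac\pi{\sin(\pi\sigma)}$ for $\sigma\in(0,1)$, Tonelli's theorem gives
\[
\cE_s(v)=\left\{\begin{aligned}
&\frac{\sin(\pi s)}\pi\int_0^\infty\bigl(\cE_1(v)-K_t(v)\bigr)t^{-s}\,dt&&\quad\text{for }0<s<1,\\
&-\frac{\sin(\pi s)}\pi\int_0^\infty K_t(v)\,t^{-s}\,dt&&\quad\text{for }1<s<2 .
\end{aligned}\right.
\]
We apply this to $u$ and $u^\sharp$ and use that $\cE_1(u)=\cE_1(u^\sharp)$ and $D\geq0$. This gives $u^\sharp\in H^s(\R^N)$ and \eqref{deficit}. By \eqref{compl}, $t(\cE_1(v)-K_t(v))\to\|v\|_2^2$ as $t\to\infty$, which implies \eqref{limit}.
\end{proof}

The results stated in the introduction now follow.

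\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:one} gives $u^\sharp\in X_+$, the equality of the $L^1$-norms, property (iii), and \eqref{main-ineq} for $s=1$. The case $s=2$ is Proposition \ref{prop:two}. The case $s=0$ follows from \eqref{limit}, and the remaining cases follow from \eqref{deficit}. Note that there is nothing to prove if $s>1$ and $\cE_s(u)=\infty$.

By Proposition \ref{prop:dec} and Lemma \ref{lem:conc}, every set $A$ of finite measure satisfies
\[
\int_Au\,dx=\int_0^\infty\!\!\int_A\tau_a\,dx\,da\le\int_0^\infty\!\!\int_{A^*}\theta_{R(a)}\,dx\,da=\int_{A^*}u^\sharp\,dx .
\]
Choosing $A=\{u>c\}$ with $c>0$, we get
\[
\int(u-c)_+\le\int(u^\sharp-c)_+\qquad\text{and hence}\qquad\int\min\{u,c\}\ge\int\min\{u^\sharp,c\}.
\]
The first inequality implies $\|u\|_\infty\le\|u^\sharp\|_\infty$. Integrating the first inequality (for $q>1$) or the second one (for $q<1$) against $c^{q-2}\,dc$ completes the proof of (i).

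For (ii), assume that $V:=|\{u>0\}|$ is finite. Since $\tau_a\le u/a$ and $\cE_1(\tau_a)=\int\tau_a=T(a)$, inequality \eqref{SV} gives $T(a)\le\kappa V^{\frac{N+2}N}$. This means that $|B_{R(a)}|\le V$ for all $a>0$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eq}]
Translations preserve $\cE_s$, so only one implication needs a proof. Assume that $\cE_s(u^\sharp)=\cE_s(u)$. If $s>0$, then $D\equiv0$ by \eqref{deficit}. In view of \eqref{limit}, we have $\|u\|_2=\|u^\sharp\|_2$ in all cases.

Using the layer cake formula and \eqref{conc} twice, we find that
\begin{equation}\label{pair}
\int\tau_a\tau_b\le\int\tau_a^*\,\theta_{R(b)}\le\int\theta_{R(a)}\theta_{R(b)}\qquad\text{for all }a,b>0 .
\end{equation}
The integrals of the two outer terms over $(0,\infty)^2$ are $\|u\|_2^2$ and $\|u^\sharp\|_2^2$. Hence equality holds in \eqref{pair} for a.e.\ $(a,b)$. The families $\tau_a$ and $\theta_{R(a)}$ are nonincreasing and right-continuous in $L^1$, so by monotone convergence equality holds for all $(a,b)$.

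Taking $a=b$, Lemma \ref{lem:conc} shows that $\tau_a=\theta_{R(a)}(\cdot-x_a)$ for some $x_a\in\R^N$. Suppose that $R(a),R(b)>0$ and $x_a\ne x_b$. Then $|B_\rho(x_a)\cap B_{\rho'}(x_b)|\le|B_\rho\cap B_{\rho'}|$ for all $\rho,\rho'>0$, with strict inequality when $\rho+\rho'<|x_a-x_b|$. By the layer cake formula, the outer terms in \eqref{pair} would differ. Thus the relevant centers all equal one point $x_0$, and $u=u^\sharp(\cdot-x_0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:FK}]
Let $u\in\cH^s_0(\Omega)\setminus\{0\}$ be nonnegative. Then $u\in X_+\cap H^1_0(\Omega)$, and $0\le\tau_a\le u/a$ implies that $\tau_a\in H^1_0(\Omega)$. Whenever $T(a)>0$, we therefore have
\[
T(a)=\frac{\|\tau_a\|_1^2}{\cE_1(\tau_a)}\le\cT(\Omega).
\]
Consequently,
\begin{equation}\label{inside}
B_{R(a)}\subset\Omega^\sharp\qquad\text{for all }a>0 .
\end{equation}
So $u^\sharp\in H^s(\R^N)$ vanishes outside the ball $\Omega^\sharp$, and dilation and mollification show that $u^\sharp\in\cH^s_0(\Omega^\sharp)$. By Theorem \ref{thm:main},
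\[
\cE_s(u)\ge\cE_s(u^\sharp)\ge\lambda_{s,q}(\Omega^\sharp)\|u^\sharp\|_q^2\ge\lambda_{s,q}(\Omega^\sharp)\|u\|_q^2 ,
\]
which is the first inequality. By scaling,
\[
\lambda_{s,q}(\Omega^\sharp)=\Bigl(\frac{\cT(\Omega^*)}{\cT(\Omega)}\Bigr)^{\frac\beta{N+2}}\lambda_{s,q}(\Omega^*),\qquad\beta:=2s-N+\frac{2N}q>0 .
\]
The quantitative Saint-Venant inequality of Brasco, De Philippis and Velichkov \cite{BDV15} states that $\cT(\Omega^*)\ge(1+c_N\cA(\Omega)^2)\cT(\Omega)$ for some $c_N>0$. Since $\cA(\Omega)\le2$, the second inequality follows.

Finally, let $B$ be a ball. Its Green operator $\mathbb G$ for $(-\Delta)^s$ has a positive kernel for every $s>0$, see \cite{DG17,AJS18}. By duality, $1/\lambda_{s,q}(B)$ is the supremum of $\int_Bf\,\mathbb Gf\,dx$ over all $f$ with $\|f\|_{q'}=1$, and we may restrict this supremum to $f\ge0$. For such $f$, the function $u=\mathbb Gf$ is nonnegative and $\|u\|_q^2/\cE_s(u)\ge\int_Bf\,\mathbb Gf\,dx$. Hence $\lambda^+_{s,q}(B)=\lambda_{s,q}(B)$.
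\end{proof}

\begin{remark}[On the range of orders]\label{rem:range}
Let $h_1,h_2\in C_c^\infty(\R^N)$ be radial and radially nonincreasing with maximum $1$, where $h_1=1$ in $B_3$ and $h_2=0$ outside $B_1$. Define $R_i(a)$ by $B_{R_i(a)}=\{h_i>a\}$ for $a\in(0,1)$, and put $u_i:=\int_0^1\theta_{R_i(a)}\,da$. Then $\nabla u_i=-\frac xNh_i$, so $u_i\in C_c^\infty(\R^N)$. For $0<|z|<1$, let
\[
u:=u_1+u_2(\cdot-z).
\]
We have $u=\int_0^2\tau_b\,db$, where the $\tau_b$ are the torsion functions of a decreasing family of balls. By \eqref{theta-weak}, the functions $\int_a^2\tau_b\,db$ satisfy \eqref{VI}. Hence $u^\sharp=u_1+u_2$, and
\[
\cE_s(u)-\cE_s(u^\sharp)=2\bigl(J(z)-J(0)\bigr),\qquad J(z):=\int u_2(x-z)\,(-\Delta)^su_1(x)\,dx .
\]
The function $g:=1+\Delta u_1=1-h_1-\frac1Nx\cdot\nabla h_1$ is bounded and nonnegative, and it vanishes in $B_3$. For $s=2$ we get $J=0$ in $B_1$, so Theorem \ref{thm:eq} does not extend to $s=2$. For $s\in(2,3)$ and $x\in B_3$, there is a constant $c>0$ with
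\[
(-\Delta)^su_1(x)=-\Delta\bigl[(-\Delta)^{s-2}(1-g)\bigr](x)=-c\int\frac{g(y)}{|x-y|^{N+2s-2}}\,dy .
\]
Then $J$ is radial and strictly superharmonic in $B_1$, and therefore $\cE_s(u)<\cE_s(u^\sharp)$.
\end{remark}

\section{Sharp bounds on the Dirichlet integral}\label{sec:bounds}

Theorem \ref{thm:main} turns inequalities of order at most one in $\R^{N+2}$ into inequalities of order at most two for nonnegative functions in $\R^N$, with no loss in the constants. Throughout this section, $s\in(1,2]$, $\sigma:=s-1$, and $d:=N+2$. We write $\cE^{d}_\sigma$ for the energy in $\R^d$ and $B^d_\rho$ for the centered balls in $\R^d$. Let $\Lambda_{d,\sigma}$ be the first Dirichlet eigenvalue of $(-\Delta)^\sigma$ in $B_1^d$, and let $C_{d,\sigma}$ be the best constant in the Nash inequality
\begin{equation}\label{Nash}
\|H\|_2^{2+\frac{4\sigma}d}\le C_{d,\sigma}\,\cE^d_\sigma(H)\,\|H\|_1^{\frac{4\sigma}d},\qquad H\in L^1(\R^d)\cap H^\sigma(\R^d).
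\end{equation}
The following lemma is a form of the classical relation between radial Fourier transforms in dimensions $N$ and $N+2$.

\begin{lemma}\label{lem:shift}
Let $H\in L^1(\R^d)\cap L^2(\R^d)$ be radial and nonnegative, and put $v(x):=\frac1{2\pi N}\int_{\R^2}H(x,y)\,dy$ for $x\in\R^N$. Then $v\in X_+$ and
\[
\|H\|_1=2\pi N\|v\|_1,\qquad\|H\|_2^2=2\pi N\,\cE_1(v),\qquad\cE^d_\sigma(H)=2\pi N\,\cE_s(v).
\]
\end{lemma}

\begin{proof}
The first identity is Fubini's theorem. The functions $\widehat H$ and $\widehat v$ are radial and continuous, and $\widehat H(\xi,0)=N\widehat v(\xi)$. The other two identities follow in polar coordinates, since $|\mathbb S^{N+1}|=\frac{2\pi}N|\mathbb S^{N-1}|$.
\end{proof}

\begin{thm}\label{thm:bounds}
Every $u\in X_+\cap H^s(\R^N)$ satisfies
\begin{equation}\label{Nash2}
\|\nabla u\|_2^{2+\frac{4\sigma}d}\le(2\pi N)^{\frac{2\sigma}d}\,C_{d,\sigma}\,\cE_s(u)\,\|u\|_1^{\frac{4\sigma}d},
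\end{equation}
and the constant is optimal. If, in addition, $u\in\cH^s_0(\Omega)$ for an open set $\Omega$ of finite measure, and $\Omega^\sharp=B_\rho$, then
\begin{equation}\label{buck}
\Lambda_{d,\sigma}\,\|\nabla u\|_2^2\le\rho^{2\sigma}\,\cE_s(u).
\end{equation}
When $\Omega$ is a ball, equality holds in \eqref{buck} for some $u\neq0$.
\end{thm}

\begin{proof}
Let $H:=\int_0^\infty1_{B^d_{R(a)}}\,da$. Since $\int_{\R^2}1_{B^d_R}(x,y)\,dy=2\pi N\theta_R(x)$, we have $|B^d_{R(a)}|=2\pi N\,T(a)$. The proof of Proposition \ref{prop:one} thus shows that $H\in L^1(\R^d)\cap L^2(\R^d)$, and the function $v$ of Lemma \ref{lem:shift} is $u^\sharp$. By Theorem \ref{thm:main},
\[
\|H\|_1=2\pi N\|u\|_1,\qquad\|H\|_2^2=2\pi N\|\nabla u\|_2^2,\qquad\cE^d_\sigma(H)\le2\pi N\,\cE_s(u).
\]
Now \eqref{Nash2} follows from \eqref{Nash}. If $u\in\cH^s_0(\Omega)$, then $H$ vanishes outside $B^d_\rho$ by \eqref{inside}, and \eqref{buck} follows.

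Since $\sigma\le1$, Schwarz symmetrization shows that $C_{d,\sigma}$ is approached, and $\Lambda_{d,\sigma}$ is attained, by nonnegative radial functions. Applying Lemma \ref{lem:shift} to these functions proves the claims about optimality.
\end{proof}

For $s=2$, the constant in \eqref{Nash2} is explicit, because $C_{d,1}$ was computed by Carlen and Loss \cite{CL93}.

\appendix

\section{Two inequalities for the $P$-function}

\begin{proof}[Proof of Lemma \ref{lem:P}]
(i) The function $\tau$ is smooth and strictly superharmonic in $U$, hence positive there. Thus $p$ is smooth in $U$, and $p\in L^2(U)$. Let $M:=D^2\tau+\frac1N\mathrm{Id}$ be the trace-free part of the Hessian. Then
\[
\nabla(p^2)=2M\nabla\tau,\qquad\Delta(p^2)=2|D^2\tau|^2-\frac2N=2|M|^2 .
\]
Since $|\nabla\tau|\le p$, it follows that
\[
\Delta p=\frac{p^2|M|^2-|M\nabla\tau|^2}{p^3}\ge0\qquad\text{in }U .
\]
Let $\delta:=\dist(\cdot,\R^N\setminus U)$. Every point of $\R^N\setminus U$ is a minimum point of $\phi$, so $\nabla\phi$ vanishes there. Hence $|\nabla\phi|\le C\delta$ and $\phi\le C\delta^2$. Mollifying the indicator function of $\{\delta>\frac2k\}$ at scale $\frac1k$, we obtain $\eta_k\in C_c^\infty(U)$ with $0\le\eta_k\le1$, $\eta_k=1$ on $\{\delta>\frac3k\}$, $|\nabla\eta_k|\le Ck$, and $|\Delta\eta_k|\le Ck^2$. The functions $\Delta(\eta_k\phi)$ are then uniformly bounded and converge to $\Delta\phi$ a.e.\ in $U$. By dominated convergence,
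\[
\int_Up\,\Delta\phi\,dx=\lim_{k\to\infty}\int_Up\,\Delta(\eta_k\phi)\,dx=\lim_{k\to\infty}\int_U\eta_k\phi\,\Delta p\,dx\ge0 .
\]

(ii) Let $d=N+2$, and recall that $d\,\omega_d=2\pi\omega_N$. On $\R^d=\R^N\times\R^2$, consider
\[
g(x,y):=\bigl(2N\tau(x)-|y|^2\bigr)_+,\qquad g_\eps:=\min\{g/\eps,1\}\quad\text{for }\eps>0 .
\]
By \eqref{theta}, the set $E:=\{g>0\}$ has measure $|E|=2\pi N\int\tau=\omega_dR^d$. On $E$ we have
\[
|\nabla g(x,y)|=2\bigl(N^2|\nabla\tau(x)|^2+|y|^2\bigr)^{1/2}\le2Np(x).
\]
For each $x$, the set $\{y:0<g(x,y)<\eps\}$ has area at most $\pi\eps$. Hence $g_\eps\in W^{1,1}(\R^d)$, and the isoperimetric inequality in its Sobolev form \cite{FF60} gives
\[
d\,\omega_d^{1/d}\,\|g_\eps\|_{L^{d/(d-1)}(\R^d)}\le\int_{\R^d}|\nabla g_\eps|\,dx\,dy\le2\pi N\int_Up\,dx .
\]
As $\eps\to0$, the functions $g_\eps$ increase to $1_E$, and the left-hand side tends to $d\,\omega_dR^{d-1}=2\pi\omega_NR^{N+1}$. This proves (ii).
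\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ24} N. Abatangelo and S. Jarohs, \emph{Oscillatory phenomena for higher-order fractional Laplacians}, Publ. Mat. 68 (2024); arXiv:2205.12610.

\bibitem{AJS18} N. Abatangelo, S. Jarohs, and A. Salda\~na, \emph{Green function and Martin kernel for higher-order fractional Laplacians in balls}, Nonlinear Anal. 175 (2018), 173--190.

\bibitem{AL89} F. J. Almgren and E. H. Lieb, \emph{Symmetric decreasing rearrangement is sometimes continuous}, J. Amer. Math. Soc. 2 (1989), 683--773.

\bibitem{AB95} M. S. Ashbaugh and R. D. Benguria, \emph{On Rayleigh's conjecture for the clamped plate and its generalization to three dimensions}, Duke Math. J. 78 (1995), 1--17.

\bibitem{B14} L. Brasco, \emph{On torsional rigidity and principal frequencies: an invitation to the Kohler-Jobin rearrangement technique}, ESAIM Control Optim. Calc. Var. 20 (2014), 315--338.

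\bibitem{BDV15} L. Brasco, G. De Philippis, and B. Velichkov, \emph{Faber--Krahn inequalities in sharp quantitative form}, Duke Math. J. 164 (2015), 1777--1831.

\bibitem{BCNO11} A. Briani, A. Chambolle, M. Novaga, and G. Orlandi, \emph{On the gradient flow of a one-homogeneous functional}, Confluentes Math. 3 (2011); arXiv:1109.6765.

\bibitem{BZ88} J. E. Brothers and W. P. Ziemer, \emph{Minimal rearrangements of Sobolev functions}, J. Reine Angew. Math. 384 (1988), 153--179.

\bibitem{BBCN21} L. Bungert, M. Burger, A. Chambolle, and M. Novaga, \emph{Nonlinear spectral decompositions by gradient flows of one-homogeneous functionals}, Anal. PDE 14 (2021); arXiv:1901.06979.

\bibitem{CL93} E. A. Carlen and M. Loss, \emph{Sharp constant in Nash's inequality}, Internat. Math. Res. Notices (1993), 213--215.

\bibitem{CW19} H. Chen and T. Weth, \emph{The Dirichlet problem for the logarithmic Laplacian}, Comm. Partial Differential Equations 44 (2019), 1100--1139.

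\bibitem{CF06} A. Cianchi and N. Fusco, \emph{Minimal rearrangements, strict convexity and critical points}, Appl. Anal. 85 (2006), 67--85.

\bibitem{DSZ1} G. Dai, Y. Sun, and Y. Zhang, \emph{Rayleigh's conjecture for clamped plates in dimensions four and five}, preprint (2026), arXiv:2611.29957.

\bibitem{DSZ2} G. Dai, Y. Sun, and Y. Zhang, \emph{Rayleigh's conjecture for clamped plates in dimensions six and higher}, preprint (2026), arXiv:2612.19965.

\bibitem{EJ81} C. M. Elliott and V. Janovsk\'y, \emph{A variational inequality approach to Hele-Shaw flow with a moving boundary}, Proc. Roy. Soc. Edinburgh Sect. A 88 (1981), 93--107.

\bibitem{FF60} H. Federer and W. H. Fleming, \emph{Normal and integral currents}, Ann. of Math. 72 (1960), 458--520.

\bibitem{F72} J. Frehse, \emph{On the regularity of the solution of a second order variational inequality}, Boll. Un. Mat. Ital. (4) 6 (1972), 312--315.

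\bibitem{G85} B. Gustafsson, \emph{Applications of variational inequalities to a moving boundary problem for Hele Shaw flows}, SIAM J. Math. Anal. 16 (1985), 279--300.

\bibitem{KJ82} M.-T. Kohler-Jobin, \emph{Symmetrization with equal Dirichlet integrals}, SIAM J. Math. Anal. 13 (1982), 153--161.

\bibitem{LS21} E. Lenzmann and J. Sok, \emph{A sharp rearrangement principle in Fourier space and symmetry results for PDEs with arbitrary order}, Int. Math. Res. Not. (2021); arXiv:1805.06294.

\bibitem{MN19} R. Musina and A. I. Nazarov, \emph{A note on truncations in fractional Sobolev spaces}, Bull. Math. Sci. 9 (2019), 1950001.

\bibitem{N95} N. S. Nadirashvili, \emph{Rayleigh's conjecture on the principal frequency of the clamped plate}, Arch. Rational Mech. Anal. 129 (1995), 1--10.

\bibitem{P62} L. E. Payne, \emph{Some isoperimetric inequalities in the torsion problem for multiply connected regions}, in: Studies in Mathematical Analysis and Related Topics, Stanford University Press, 1962, 270--280.

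\bibitem{PS51} G. P\'olya and G. Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, 1951.

\bibitem{MF26} \emph{Smooth Minkowski flows for torsional rigidity}, preprint (2026), arXiv:2612.39229.

\bibitem{Su26} D. Suragan, \emph{Rayleigh's conjecture in dimensions four and five}, preprint (2026), arXiv:2611.11250.

\bibitem{Sz50} G. Szeg\H{o}, \emph{On membranes and plates}, Proc. Nat. Acad. Sci. U.S.A. 36 (1950), 210--216.

\bibitem{T72} L. Tartar, \emph{Interpolation non lin\'eaire et r\'egularit\'e}, J. Funct. Anal. 9 (1972), 469--489.

\bibitem{W71} H. F. Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Rational Mech. Anal. 43 (1971), 319--320.

\end{thebibliography}

\end{document}
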